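\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The List Multiplicative 1-2-3 Conjecture for Lists with Both Signs on Graphs of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if each edge of a connected graph of odd order has a list of three non-zero real numbers, not all of the same sign, then labels can be picked from the lists so that adjacent vertices have different products of incident labels. This proves a case of a conjecture of Bensmail, Hocquard, Lajou, and Sopena, with the optimal list size. The full conjecture is not settled here.
\end{abstract}

\section{Introduction}\label{section:introduction}

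Let $G=(V,E)$ be a finite simple graph. For a labeling $\omega:E\to\RR\setminus\{0\}$, we write $p_\omega(v)$ for the product of the labels on the edges at $v$. The labeling is \emph{product-proper} if $p_\omega(u)\neq p_\omega(v)$ for every edge $uv$. The same notion with sums in place of products was introduced by Karo\'nski, {\L}uczak, and Thomason \cite{KLT}. Their 1-2-3 Conjecture, proved by Keusch \cite{K3}, says that the labels $1,2,3$ suffice in the absence of isolated edges. Skowronek-Kazi\'ow \cite{SK} conjectured the analogue for products, and Bensmail, Hocquard, Lajou, and Sopena proved it \cite{BHLSproof}.

Both statements have list versions, in which each edge $e$ takes its label from a set $L(e)$ of its own. For sums, Bartnicki, Grytczuk, and Niwczyk \cite{BGN} conjectured that lists of three real numbers are enough. Cao \cite{Cao} obtained the bound $17$ and Zhu \cite{Zhu} the bound $5$. Very recently, the conjecture was derived from the solution of Saxton's permanent conjecture, see Wu and Yang \cite{WY} and the further proofs cited there.

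For products, Bensmail et al.\ \cite{BHLSlist} proposed the \emph{List Multiplicative 1-2-3 Conjecture}: a graph without isolated edges has a product-proper labeling from any lists of three non-zero real numbers. By taking logarithms, the theorem for sums confirms this whenever every list has three different absolute values. It also shows that lists of size $5$ are always enough. However, a list of the form $\{a,-a,b\}$ has only two absolute values, and two values per edge do not suffice for sums. For such lists, the signs themselves have to separate some of the edges.

Every list of this form contains numbers of both signs. We treat the case where all lists have that property, under a parity condition on the graph. We say that a maximum cut $(S,T)$ is \emph{even} if at least one of $|S|$ and $|T|$ is even. In a graph of odd order, all maximum cuts are even.

\begin{theorem}\label{thm:main}
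Let $G=(V,E)$ be a connected graph. For each $e\in E$, let $L(e)$ be a set of three non-zero real numbers that contains a positive and a negative number.
\begin{enumerate}[(i)]
\item If $|V|$ is odd, or more generally if $G$ has an even maximum cut, then there is a product-proper labeling $\omega$ with $\omega(e)\in L(e)$ for all $e\in E$.
\item If $|V|$ is even and $z$ is any vertex for which $G-z$ is connected, then there is a labeling $\omega$ from the lists with $p_\omega(u)\neq p_\omega(v)$ for all edges $uv$ of $G-z$.
\end{enumerate}
\end{theorem}

The list size is best possible, because a triangle needs three different labels and so cannot be labeled from $\{1,-1\}$. For the constant lists $\{-2,4,-8\}$, part (i) is the 1-2-3 theorem for these graphs. Theorem~\ref{thm:main} falls short of the full conjecture in two ways: it excludes lists of constant sign, and part (ii) leaves the edges at one vertex unresolved.

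Section~\ref{section:ideas} explains the strategy and contains the auxiliary results. We prove the theorem in Section~\ref{section:main}. Section~\ref{section:remarks} gives a consequence for the number of $3$s in a 1-2-3 weighting and discusses what is left open.

\section{Proof strategy and auxiliary results}\label{section:ideas}

For a cut $(S,T)$ of $G$, let $E(S,T)$ be the set of \emph{cut edges}, which have one end on each side. All other edges are called \emph{inner edges}. Given $F\subseteq E$, we write $G-F$ for the graph $(V,E\setminus F)$.

We build on an idea of Keusch \cite{K4,K3}: take a maximum cut, separate its two sides by a parity invariant, and use the cut edges to resolve the conflicts on the inner edges. Our invariant is the sign of the product. Each list contains two numbers of equal sign, so an edge can vary its absolute value without affecting any sign. Each list also contains both signs, so an edge can instead be used to correct the signs at its ends. Two difficulties arise. Keusch moves weight along the paths of a flow, which is not possible when the lists are unrelated. Moreover, with three numbers in a list, one edge cannot do both jobs.

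The next lemma overcomes both difficulties. It finds exactly one adjustable cut edge per inner edge, while the remaining edges still connect the graph and are free to correct the signs.

\begin{lemma}\label{lemma:key}
Let $G=(V,E)$ be a connected graph, let $(S,T)$ be a maximum cut, and let $I$ be the set of inner edges. Then there is a set $F\subseteq E(S,T)$ with $|F|=|I|$ and the following properties.
\begin{enumerate}[(i)]
\item The graph $G-F$ is connected.
\item For every $c\in\RR^V$ and all two-element sets $A_e\subseteq\RR$, $e\in F$, there are $t_e\in A_e$ such that the numbers
\[
c_v+\sum_{e\in F,\ e\ni v}t_e \qquad (v\in V)
\]
differ at the two ends of every inner edge.
\end{enumerate}
\end{lemma}

The proof rests on a criterion for writing a polynomial in terms of products of given linear forms. Let $U$ be a finite-dimensional real vector space, let $f$ be a polynomial on $U$, and let $h\in U$. We denote by $\deg_h f$ the degree of $f(x+th)$ in the variable $t$, where the coefficients are polynomials in $x$, and we put $\deg_h0=-\infty$. This degree is additive on products. For a non-zero linear form $\ell$, it equals $1$ if $\ell(h)\neq0$ and $0$ otherwise.

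Criteria of the following kind are known from the theory of power ideals. The case $N=\{0\}$ is found in work of Postnikov and Shapiro \cite{PS} and of Ardila and Postnikov \cite{AP}. The refinement by $N$ is a form of the hierarchical spaces of Holtz, Ron, and Xu \cite{HRX} and of Lenz \cite{Lenz}. We claim no novelty for it, but include the short deletion--contraction proof.

\begin{lemma}\label{lemma:span}
Let $N$ be a subspace of $U$ and let $(\ell_e)_{e\in Y}$ be a finite family of linear forms on $U$. Put $\rho(h):=|\{e\in Y:\ell_e(h)\neq0\}|$ and $Q_F:=\prod_{e\in F}\ell_e$ for $F\subseteq Y$. Call $F$ \emph{admissible} if for each $h\in N\setminus\{0\}$ there is an $e\in Y\setminus F$ with $\ell_e(h)\neq0$. Suppose that a polynomial $f$ on $U$ satisfies
\begin{equation}\label{eq:degrees}
\deg_hf\le\rho(h)\ \text{ for all }h\in U,\qquad
\deg_hf<\rho(h)\ \text{ for all }h\in N\setminus\{0\}.
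\end{equation}
Then $f$ is a linear combination of products $Q_F$ with $F$ admissible.
\end{lemma}

\begin{proof}
The polynomials that satisfy \eqref{eq:degrees} form a vector space. It contains $Q_F$ for every admissible $F$, because $\deg_hQ_F$ is at most the number of $e\in F$ with $\ell_e(h)\neq0$.

We use induction on $|Y|$, for all $U$ and $N$ simultaneously. If $Y=\emptyset$, then $f$ is constant in every direction and hence constant. In that case either $N\neq\{0\}$, which forces $f=0$, or the empty set is admissible and $f$ is a multiple of $Q_\emptyset=1$.

Now pick $a\in Y$ and let $Y':=Y\setminus\{a\}$. If $\ell_a=0$, the induction hypothesis for $Y'$ gives the claim. Otherwise let $U':=\ker\ell_a$. The restriction of $f$ to $U'$ satisfies \eqref{eq:degrees} for the subspace $N\cap U'$ and the restricted forms indexed by $Y'$. By induction, $f$ agrees on $U'$ with a linear combination $f_0$ of products $Q_F$, where each $F\subseteq Y'$ is admissible for the restricted data. Such an $F$ is also admissible for the original data, since $a\notin F$ and $\ell_a(h)\neq0$ for all $h\in N\setminus U'$.

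Hence $f-f_0$ satisfies \eqref{eq:degrees}. It vanishes on $U'$, so $f-f_0=\ell_ag$ for some polynomial $g$. For each $h$, dividing by $\ell_a$ lowers $\deg_h$ by the same amount as deleting $a$ lowers $\rho(h)$. Thus $g$ satisfies \eqref{eq:degrees} for $U$, $N$, and $Y'$. By induction, $g$ is a linear combination of products $Q_{F'}$ with $F'$ admissible for $Y'$. Finally, $\ell_aQ_{F'}=Q_{F'\cup\{a\}}$, and $F'\cup\{a\}$ is admissible for $Y$ because its complement is $Y'\setminus F'$.
\end{proof}

The maximality of the cut enters only through the next inequality.

\begin{lemma}\label{lemma:cut}
Let $(S,T)$ be a maximum cut of $G$ with set of inner edges $I$. Then every $g\in\RR^V$ satisfies
\[
|\{uv\in I:g_u\neq g_v\}|\le|\{uv\in E(S,T):g_u\neq g_v\}|.
\]
\end{lemma}

\begin{proof}
Select each level set of $g$ independently with probability $1/2$, and move all vertices of the selected sets to the other side of the cut. An edge $uv$ with $g_u=g_v$ keeps its status. Every other edge switches between being an inner edge and being a cut edge with probability $1/2$. The expected gain in the size of the cut is therefore half of the left-hand side minus half of the right-hand side. Since the cut is maximum, this gain is not positive.
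\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:key}]
Let $k:=|I|$. If $k=0$, we take $F=\emptyset$, so assume $k\ge1$. Fix an orientation of the inner edges and a vertex $v_0$. We work on $U:=\RR^V$ with
\[
P(x):=\prod_{uv\in I}(x_u-x_v),\qquad
\ell_{uv}(x):=x_u+x_v\quad\text{for }uv\in Y:=E(S,T),
\]
and with the subspace
\[
N:=\{h\in U:\ h_{v_0}=0\ \text{ and }\ h_u=h_v\text{ for all }uv\in I\}.
\]

We first verify \eqref{eq:degrees} for $f=P$. Let $\sigma_v:=1$ for $v\in S$ and $\sigma_v:=-1$ for $v\in T$. Given $h\in U$, put $g_v:=\sigma_vh_v$. For an inner edge $uv$, we have $h_u\neq h_v$ exactly when $g_u\neq g_v$. For a cut edge $uv$, we have $h_u+h_v\neq0$ exactly when $g_u\neq g_v$. So $\deg_hP\le\rho(h)$ is the inequality of Lemma~\ref{lemma:cut}. Now let $h\in N\setminus\{0\}$, so that $\deg_hP=0$. The vector $g$ vanishes at $v_0$ but not everywhere. As $G$ is connected, some edge $uv$ has $g_u\neq g_v$. By the definition of $N$, this is not an inner edge, and hence $\rho(h)\ge1$.

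Lemma~\ref{lemma:span} now gives $P=\sum_F\lambda_FQ_F$, where all sets $F$ in the sum are admissible. Comparing homogeneous parts, we may assume that they all have size $k$. On homogeneous polynomials of degree $k$, consider the inner product
\[
\Big\langle\sum_\alpha a_\alpha x^\alpha,\ \sum_\alpha b_\alpha x^\alpha\Big\rangle
:=\sum_\alpha a_\alpha b_\alpha\prod_{v\in V}\alpha_v!\,.
\]
Equivalently, $\langle Q,P\rangle$ is the constant obtained by substituting $\partial/\partial x_v$ for $x_v$ in $Q$ and applying the resulting operator to $P$. Since
\[
0<\langle P,P\rangle=\sum_F\lambda_F\langle Q_F,P\rangle,
\]
there is an admissible set $F\subseteq E(S,T)$ of size $k$ with $\langle Q_F,P\rangle\neq0$. We show that it has both properties.

For (i), suppose that $G-F$ has a component $C$ that does not contain $v_0$. Define $h_v:=\sigma_v$ for $v\in C$ and $h_v:=0$ otherwise. Each edge outside $F$ has both ends in $C$ or both ends outside $C$. Therefore $h_u=h_v$ on all inner edges and $h_u+h_v=0$ on all cut edges outside $F$. So $h\in N\setminus\{0\}$ contradicts the admissibility of $F$.

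For (ii), let $\mathbf 1_e\in\RR^V$ be the indicator vector of the two ends of $e$, and consider
\[
R(t):=P\Big(c+\sum_{e\in F}t_e\mathbf 1_e\Big).
\]
This is a polynomial of degree at most $k$ in $k$ variables. The coefficient of $\prod_{e\in F}t_e$ in $R$ is
\[
\prod_{uv\in F}\Big(\frac{\partial}{\partial x_u}+\frac{\partial}{\partial x_v}\Big)P=\langle Q_F,P\rangle\neq0,
\]
and every other monomial of $R$ misses at least one variable. Write $A_e=\{a_e,b_e\}$. In each variable in turn, take the difference between the values at $t_e=b_e$ and at $t_e=a_e$. This removes all other monomials and leaves $\langle Q_F,P\rangle\prod_{e\in F}(b_e-a_e)\neq0$. Hence $R(t)\neq0$ for some $t\in\prod_{e\in F}A_e$, which is statement (ii). (This last step is the simplest case of Alon's Combinatorial Nullstellensatz \cite{Alon}.)
\end{proof}

To correct the signs, we use the standard fact on the existence of joins.

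\begin{lemma}\label{lemma:join}
Let $H$ be a connected graph and let $D\subseteq V(H)$ have even size. Then there is a set $J\subseteq E(H)$ such that $D$ is the set of vertices incident with an odd number of edges of $J$.
\end{lemma}

\begin{proof}
Split $D$ into pairs and join each pair by a path. Let $J$ consist of the edges that lie on an odd number of these paths.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

Both parts of the theorem follow from one statement, in which every vertex carries a prescribed extra factor.

\begin{lemma}\label{lemma:offsets}
Let $G=(V,E)$ be a connected graph with lists as in Theorem~\ref{thm:main}, and let $(S,T)$ be a maximum cut. Let $\beta:V\to\RR\setminus\{0\}$ be a function such that
\begin{equation}\label{eq:parity}
|S|\equiv|\{v\in V:\beta(v)<0\}|\pmod2.
\end{equation}
Then there is a labeling $\omega$ from the lists such that $q(v):=\beta(v)p_\omega(v)$ satisfies $q(u)\neq q(v)$ for every edge $uv$.
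\end{lemma}

\begin{proof}
Let $F$ be the set provided by Lemma~\ref{lemma:key}. For each $e\in F$, choose two different numbers of the same sign in $L(e)$. Denote this pair by $L'(e)$ and the common sign by $\varepsilon_e\in\{1,-1\}$. The two numbers in $L'(e)$ have different absolute values.

We first label the edges outside $F$, with the aim of making $q$ negative on $S$ and positive on $T$. Let $\tau_v:=-1$ for $v\in S$ and $\tau_v:=1$ for $v\in T$, and define
\[
\eta_v:=\tau_v\,\sgn\beta(v)\prod_{e\in F,\ e\ni v}\varepsilon_e,
\qquad D:=\{v\in V:\eta_v=-1\}.
\]
In $\prod_{v\in V}\eta_v$, each $\varepsilon_e$ occurs twice, so this product equals $1$ by \eqref{eq:parity}. Thus $|D|$ is even. Since $G-F$ is connected, Lemma~\ref{lemma:join} gives a set $J\subseteq E\setminus F$ whose vertices of odd degree are those of $D$. We label each edge of $J$ with a negative number from its list, and each edge of $E\setminus(F\cup J)$ with a positive number from its list.

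However the labels of the edges $e\in F$ are now picked from $L'(e)$, every vertex $v$ has
\[
\sgn q(v)=\sgn\beta(v)\cdot\eta_v\cdot\prod_{e\in F,\ e\ni v}\varepsilon_e=\tau_v.
\]
Consequently, $q$ takes different values at the ends of every cut edge.

It remains to choose the labels on $F$. Put
\[
c_v:=\log|\beta(v)|+\sum_{e\in E\setminus F,\ e\ni v}\log|\omega(e)|,
\qquad A_e:=\{\log|a|:a\in L'(e)\}.
\]
Each $A_e$ has two elements. Take numbers $t_e\in A_e$ as in Lemma~\ref{lemma:key}~(ii), and set $\omega(e):=\varepsilon_e\exp(t_e)\in L'(e)$. Then
\[
\log|q(v)|=c_v+\sum_{e\in F,\ e\ni v}t_e
\]
for all $v\in V$. So $|q|$ takes different values at the ends of every inner edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take an even maximum cut and name its sides so that $|S|$ is even. Then \eqref{eq:parity} holds for the constant function $\beta=1$, and Lemma~\ref{lemma:offsets} gives a product-proper labeling.

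For (ii), label the edges at $z$ arbitrarily from their lists. Let $\beta(v):=\omega(zv)$ for the neighbors $v$ of $z$, and $\beta(v):=1$ for the other vertices of $G-z$. The graph $G-z$ has odd order, so the two sides of a maximum cut of $G-z$ have sizes of different parity. We can therefore name them so that \eqref{eq:parity} holds. Lemma~\ref{lemma:offsets}, applied to $G-z$, completes the labeling, and $q(v)$ is then the product at $v$ in $G$.
\end{proof}

\section{Concluding remarks}\label{section:remarks}

The proof also says something about the original problem for sums. Bensmail, Fioravantes, and Mc Inerney \cite{BFM} conjectured that every connected graph other than $K_2$ has a 1-2-3 weighting that distinguishes neighbors and puts weight $3$ on at most a third of the edges. We obtain the following case.

\begin{corollary}
Let $G=(V,E)$ be a connected graph with an even maximum cut $(S,T)$. Then there is a weighting $w:E\to\{1,2,3\}$ that gives adjacent vertices different sums and has at most $|E|-|E(S,T)|$ edges of weight $3$. In particular, the conjecture of \cite{BFM} holds for all connected $4$-colorable graphs of odd order.
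\end{corollary}

\begin{proof}
Name the sides so that $|S|$ is even, and follow the proof of Lemma~\ref{lemma:offsets} with $\beta=1$ and all lists equal to $\{-2,4,-8\}$. On the edges of $J$, use the label $-2$. Writing $\omega(e)=(-2)^{w(e)}$, different products mean different sums of $w$. Weight $3$ occurs only on $F$, and $|F|=|E|-|E(S,T)|$.

Now let $G$ have a proper $4$-coloring. There are three ways to group the color classes into two pairs, and each edge is an inner edge for exactly one of the resulting cuts. Hence a maximum cut has at most $|E|/3$ inner edges.
\end{proof}

Two things separate Theorem~\ref{thm:main} from the List Multiplicative 1-2-3 Conjecture. The first is parity. The number of vertices with a negative product is always even, so signs cannot realize a cut whose sides are both odd. Moving one vertex across the cut repairs the parity, but Lemma~\ref{lemma:cut} may then fail. The second is that an edge whose list has constant sign cannot correct a sign. When all lists are of that kind, the theorem of \cite{WY} applies, but we do not know how to combine it with the positivity argument behind Lemma~\ref{lemma:key} when both kinds of lists occur in one graph.

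\end{document}
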